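# The Ježek–McKenzie conjecture beyond local finiteness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ježek and McKenzie conjectured in 1993 that every finitely based semigroup variety is first-order definable, up to duality, in the lattice of all semigroup varieties. They proved this for locally finite varieties. We prove it for all varieties generated by monoids or by regular semigroups, all varieties whose nilsemigroups are locally finite, and all varieties containing a certain three-element semigroup. In these classes we determine exactly which varieties are definable up to duality. We also show that an automorphism of the lattice is determined by its action on nil-varieties. The conjecture remains open for one explicitly described kind of identity.

## 1. Introduction

Let SEM be the lattice of semigroup varieties. Reversing multiplication gives an automorphism $V\mapsto V^\partial$ of SEM. A variety $V$ is *semidefinable* if the set $\{V,V^\partial\}$ is first-order definable in SEM.

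Modular elements of varietal lattices, recently classified for monoids by Gusev [3], were a principal tool in the study of definability. This paper addresses the definability problem itself.

**Previous results.** Ježek [5] solved the problem for lattices of all equational theories of a given signature. Ježek and McKenzie [6] conjectured that every finitely based semigroup variety is semidefinable. They proved semidefinability for finitely based locally finite varieties, for varieties generated by one finite semigroup, and for many further individual varieties. Vernikov [8] gave explicit formulas for a number of varieties and classes. I know of no later enlargement of the two general classes in [6]. For commutative semigroups the analogous conjecture is false, and the lattice has unexpected automorphisms (Kisielewicz [7], Grech [2]).

**New results.** Let $P=\{e,a,0\}$ be the semigroup with $e^2=e$, $ea=a$ and all other products zero. A semigroup is *weakly reductive* if $a=b$ whenever $ax=bx$ and $xa=xb$ for all $x$. Monoids and regular semigroups are weakly reductive. A set of identities is *analytical* if it is definable in second-order arithmetic.

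Call an identity *exceptional* if, after possibly exchanging its sides, it has the form $u\approx v$ where:

1. $u$ and $v$ contain the same letters, the first and the last letter of $u$ each occur only once in $u$, and $v$ is a substitution instance of $u$ longer than $u$;
2. $u\approx v$ fails in both $P$ and $P^\partial$;
3. for some $n$, no word derivable from $u$ by means of $u\approx v$ has an $n$th power as a factor.

All other identities are *ordinary*.

**Theorem 1.** *Let $V$ be a semigroup variety satisfying at least one of the following:*

- *(a) every nilsemigroup in $V$ is locally finite;*
- *(b) $V$ contains $P$ or $P^\partial$;*
- *(c) $V$ is generated by weakly reductive semigroups;*
- *(d) $V$ is generated by its finite members;*
- *(e) $V$ has a basis of ordinary identities.*

*Then $V$ is semidefinable if and only if its equational theory is analytical. In particular, $V$ is semidefinable if it has a finite or recursively enumerable basis.*

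Thus the conjecture holds for all periodic group varieties, all completely regular varieties, all Burnside varieties $x^n\approx x^{n+m}$, all non-periodic varieties and all varieties generated by monoids. Moreover, $V\vee\operatorname{var}P$ is semidefinable for *every* finitely based $V$.

**Theorem 2.** *Let $\Phi$ be an automorphism of SEM.*

- *(i) After composing $\Phi$ with duality if necessary, $\Phi$ fixes every variety of types (a)–(e). Consequently, for every $V$ we have $\Phi(V)\vee\operatorname{var}P=V\vee\operatorname{var}P$, and $V$ and $\Phi(V)$ have the same finite members and the same weakly reductive members.*
- *(ii) If $\Phi$ fixes every nil-variety, then $\Phi$ is the identity.*

Both theorems come from a uniform statement.

**Theorem 3.** *With $\operatorname{var}\{xxy\approx0\}$ as the only parameter, SEM interprets second-order arithmetic, and a single formula defines $\operatorname{var}\{u\approx v\}$ from the Gödel number of $u\approx v$, for all ordinary identities $u\approx v$.*

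Sections 3 and 4 and Lemma 12 follow the strategy of [6], which uses the order on word patterns and identities with incomparable sides. We give proofs because we need uniform versions.

The main new step is in Section 5. To test whether a theory contains an identity, we place the identity in a context that makes it recognizable, and then show that the context can be cancelled. Six rounds of this argument capture all identities of $P$. Lemma 10 then handles high powers, with no need to understand the groups in the variety.

## 2. Preliminaries

Words are over a countably infinite alphabet. They are nonempty, except that the prefixes and suffixes surrounding a factor may be empty. Substitutions send letters to nonempty words. We write $\operatorname{alph}(w)$ for the set of letters of $w$, and $w^-$ for $w$ without its last letter. A letter is *simple* in $w$ if it occurs once and *multiple* if it occurs more often. A word is *linear* if all its letters are simple.

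We work in the lattice $\mathcal L$ of equational theories, which is dual to SEM. The theory generated by $\Sigma$ is $\langle\Sigma\rangle$, and $[w]_T$ is the class of $w$ modulo $T$. A *step* by $u\approx v$ replaces a factor $\varphi(u)$ by $\varphi(v)$, or conversely. An identity lies in $\langle\Sigma\rangle$ exactly when its sides are connected by steps by members of $\Sigma$.

An identity is *regular* if its sides have the same letters. The regular identities form the theory $\mathrm{Reg}$ of semilattices.

A word takes the value $e$ in $P$ exactly when all its letters do. It takes the value $a$ exactly when its last position has value $a$ and all other positions have value $e$. This gives the following known description [1]:

> $u\approx v$ holds in $P$ if and only if it is regular and $\operatorname{alph}(u^-)=\operatorname{alph}(v^-)$. Equivalently, it is regular, and either both sides end in multiple letters or both end in the same simple letter.

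Write $u\le v$ if $v=p\varphi(u)q$ for some substitution $\varphi$. We have $u\le v\le u$ exactly when $v$ is a renaming of $u$. Words up to renaming are called *patterns*. We often use the following observation:

> Two words of the same length with the same letters are either incomparable or renamings of each other.

Put ${\uparrow}w=\{v:v\ge w\}$. For a nonempty up-set $I$ of words, let $Z(I)$ be the theory whose only non-singleton class is $I$. These are the theories of the *0-reduced* varieties.

We use three published facts.

- **(F1)** The set of 0-reduced varieties is definable in SEM ([6, Theorem 1.11]; see also [8, §2]).
- **(F2)** The variety of semilattices is an atom and a neutral element of SEM ([9]; see also [8, §1]). Neutrality means that it generates a distributive sublattice with any two elements.
- **(F3)** Finitely based locally finite varieties are semidefinable [6].

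We apply (F3) only to $\mathrm{Reg}$, which is self-dual and hence definable, and to two theories in Section 5.

From now on, **definable** means definable in $\mathcal L$ with the parameter $Z({\uparrow}xxy)$.

## 3. Arithmetic in the lattice

**Lemma 4.** *The set $\{Z({\uparrow}xxy),Z({\uparrow}yxx)\}$ is definable without parameters. There is a definable copy of $(\mathbb N,+,\cdot)$ in $\mathcal L$ over whose subsets we can quantify. The map sending the Gödel number of $w$ to $Z({\uparrow}w)$ is definable.*

*Proof.* Among the theories $Z(I)$, the theories $Z({\uparrow}w)$ are those that are not joins of smaller ones. By (F1), we may therefore work in the ordered set of patterns.

*Length.* Let $\ell_n$ be the linear pattern of length $n$. The patterns whose down-sets are chains are $xx$, $xyx$ and the $\ell_n$. Indeed, any other pattern of length 3 is above both $\ell_3$ and $xx$, and any longer nonlinear pattern is above $\ell_4$ and one of $xx$, $xyx$.

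The $\ell_n$ are the non-maximal members of this list. Identify $\ell_n$ with $n$. Then $|w|=\max\{n:\ell_n\le w\}$ is definable, and so are $xx$ and $xyx$.

*Positions.* For $\alpha,\beta,\gamma\ge0$, let $r(\alpha,\beta,\gamma)$ be the pattern of length $\alpha+\beta+\gamma+2$ whose only repetition is at positions $\alpha+1$ and $\alpha+\beta+2$. Call these patterns *markers*. They are the minimal nonlinear patterns of each length. We have $r(\alpha,\beta,\gamma)\le r(\alpha',\beta',\gamma')$ exactly when
$$\alpha\le\alpha',\qquad \beta\le\beta',\qquad \gamma\le\gamma',\qquad \beta=0\iff\beta'=0 .$$
The markers of length 3 above $xx$ are $xxy=r(0,0,1)$ and $yxx=r(1,0,0)$. This proves the first assertion.

Now use the parameter to distinguish these two. Comparison with them defines $r(0,0,2)$, $r(1,0,1)$ and $r(2,0,0)$. The least pattern of length 4 above the first two of these is $xxxy$, and the third marker of length 4 below it is $r(0,1,1)$. Dually we define $r(1,1,0)$. The remaining marker of length 4 is $r(0,2,0)$.

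A marker has third coordinate zero exactly when it is above neither $r(0,0,1)$ nor $r(0,1,1)$. The largest such marker below $r=r(\alpha,\beta,\gamma)$ has length $\alpha+\beta+2$. The largest one that is also not above $r(0,2,0)$ has length $\alpha+2$ if $r\ge xx$, and length $\alpha+3$ otherwise. Hence the two repeated positions of $r$ are definable from $r$.

Positions $i<j$ of a word $w$ carry the same letter exactly when $w$ is above the marker of length $|w|$ with repeated positions $i,j$. So this is a definable relation of $w,i,j$.

*Arithmetic.* By quantifying over patterns, we can now quantify over all equivalence relations on finite initial segments of $\mathbb N$, and hence over finite sets. Two finite sets have equal size exactly when a third set, disjoint from both, can be matched with each of them by the two-element classes of an equivalence relation.

Addition is now defined by disjoint unions. Also, $mn=k$ exactly when some equivalence relation on $\{1,\dots,k\}$ has all classes of size $m$ and a transversal of size $n$. The pattern of a word given by its Gödel number is defined by specifying its length and which positions carry equal letters.

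*Subsets.* The words $a_n=xy_1^2\cdots y_n^2x$ form an antichain. To see this, note that no factor of length 2 repeats in $a_n$. So an instance of $a_m$ in $a_n$ sends letters to letters. It must send $x$ to $x$, whence $m=n$. Therefore every subset of $\mathbb N$ has the form $\{n:a_n\in I\}$ for an up-set $I$, and we can quantify over subsets by quantifying over the theories $Z(I)$. ∎

We henceforth identify words and identities with their Gödel numbers. If a nonempty up-set $I$ is described arithmetically, then $Z(I)$ is definable, uniformly in the description, as the join of the $Z({\uparrow}w)$ with $w\in I$. Moreover,
$$[w]_Q\cap I\ne\varnothing\iff Q\vee Z(I)\supseteq Z({\uparrow}w). \tag{1}$$
Indeed, $Q\vee Z(I)$ merges the $Q$-classes that meet $I$ and leaves the others unchanged. If $[w]_Q$ meets $I$, so does the class of every word above $w$. For the converse, note that ${\uparrow}w$ meets $I$.

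## 4. Legible identities

Call an arithmetical set $\mathcal E$ of identities *legible* if the map $\varepsilon\mapsto\langle\varepsilon\rangle$ on $\mathcal E$ is definable. In that case "$\varepsilon\in Q$" is a definable relation between $\varepsilon\in\mathcal E$ and $Q\in\mathcal L$.

Finite unions and arithmetical subsets of legible sets are legible. So are their duals, because the dual parameter is definable from our parameter. Trivial identities are legible, and we ignore them.

**Lemma 5.** *Let $\mathcal E$ be legible and $\mathcal F$ arithmetical. Then $\mathcal F$ is legible in each of the following cases.*

- *(A) Every $\varepsilon\in\mathcal F$ follows from $\mathcal E\cap\langle\varepsilon\rangle$.*
- *(B) There is a definable theory $K\supseteq\mathcal F$ such that, for every $\varepsilon\in\mathcal F$, every identity in $K\setminus\langle\varepsilon\rangle$ has a consequence in $\mathcal E\setminus\langle\varepsilon\rangle$.*

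*Proof.* In case (A), $\langle\varepsilon\rangle$ is the least theory containing all members of $\mathcal E$ that follow from $\varepsilon$. In case (B), it is the largest $Q\subseteq K$ such that all members of $Q\cap\mathcal E$ follow from $\varepsilon$. Derivability is arithmetical, so both descriptions are first-order. ∎

For a group $H$ of permutations of $\operatorname{alph}(u)$, put $R(u,H)=\langle u\approx\pi u:\pi\in H\rangle$. Write $R(u,\pi)$ when $H$ is generated by $\pi$. If $h$ sends letters to letters, any step on $h(u)$ uses the whole word. Hence
$$[h(u)]_{R(u,H)}=\{h(\pi u):\pi\in H\}. \tag{2}$$
For a transposition $\tau$ of $\operatorname{alph}(u)$, let $h_\tau$ identify the two letters moved by $\tau$. Then
$$h_\tau(\pi u)=h_\tau(\rho u)\iff \pi\in\{\rho,\tau\rho\}. \tag{3}$$

**Lemma 6.** *The family of all theories $R(u,H)$ is definable uniformly in $u$. For transpositions $\tau$, the theory $R(u,\tau)$ is definable uniformly in $u$ and $\tau$.*

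*Proof.* Let $I$ be the set of words strictly above $u$. Consider theories $Q\subseteq Z({\uparrow}u)$ such that $[u]_Q$ misses $I$. By (1), this condition is first-order.

The class $[u]_Q$ consists of renamings of $u$. None of them contains a new letter, since squaring that letter would give a member of $I$ in the class. Hence $[u]_Q=Hu$ for a group $H$.

The classes of $Q\vee Z(I)$ are $I$, the renamed copies of $Hu$, and singletons. By (2), the least theory having this join with $Z(I)$ is $R(u,H)$. Every $H$ arises, so this defines the family.

By (2) and (3), $R(u,\tau)$ is the only nontrivial member of the family in which the class of $w=h_\tau(u)$ is a singleton. For any member of the family, all words in this class have the length and the letters of $w$. So the class is a singleton exactly when it misses $\{w':w'\not\le w\}$ and the theory contains no nontrivial $R(w,H')$. This is first-order. ∎

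**Lemma 7.** *For regular identities $u\approx v$ with incomparable sides, the family*
$$\{\langle u\approx\sigma v\rangle:\sigma\text{ a permutation of }\operatorname{alph}(u)\}$$
*is uniformly definable. Those of these identities that have at least three letters form a legible set.*

*Proof.* Consider theories $Q$ such that $[u]_Q$ meets ${\uparrow}v$ and misses $\{w:w\not\le u,\ w\not\le v\}$. A word of $[u]_Q$ above $v$ cannot be below $u$, so it is a renaming of $v$. It has no new letter, since lengths in $[u]_Q$ are bounded. Thus $Q$ contains some $Q_\sigma=\langle u\approx\sigma v\rangle$.

Incomparability gives $[u]_{Q_\sigma}=\{u,\sigma v\}$. So the $Q_\sigma$ are exactly the minimal theories under consideration.

For a transposition $\tau$, the class of $u$ modulo $Q_\sigma\vee R(u,\tau)$ is $\{u,\tau u,\sigma v,\tau\sigma v\}$. This join contains $R(v,\tau)$ exactly when it contains $\sigma v\approx\sigma\tau v$, that is, when $\sigma\tau=\tau\sigma$. With at least three letters, this holds for all $\tau$ only if $\sigma=1$. By Lemma 6, this singles out $\langle u\approx v\rangle$. ∎

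## 5. The identities of $P$

**Proposition 8.** *The identities of $P$ form a legible set, and so do those of $P^\partial$.*

*Proof.* Let $z_1,\dots,z_k$ be distinct letters not occurring in $uv$. A step by $uz_1\cdots z_k\approx vz_1\cdots z_k$ is a step by $u\approx v$ that avoids the last $k$ positions. Hence, apart from trivial identities,
$$\langle uz_1\cdots z_k\approx vz_1\cdots z_k\rangle=\{aw\approx bw:\ (a\approx b)\in\langle u\approx v\rangle,\ |w|=k\}. \tag{4}$$

For $k=1,2$, let $K_k$ consist of the trivial identities and all $aw\approx bw$ with $a\approx b$ regular and $|w|=k$. This theory defines a locally finite variety. It has a basis obtained by appending $z_1\cdots z_k$ to $x\approx x^2$ and to $xy\approx yx$.

By (F3), the set $\{K_k,K_k^\partial\}$ is definable. The identity $xyyz_1z_2\approx yyxz_1z_2$ is covered by Lemma 7, and it lies in $K_k$ but not in $K_k^\partial$. So $K_k$ is definable.

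We now prove legibility for six sets of regular identities $\varepsilon$. Each round applies Lemma 5(B), with $\mathcal E$ the union of the sets already known to be legible. In Rounds 1, 2, 3 and 5 we take $K=\mathrm{Reg}$, and $a\approx b$ denotes a regular identity outside $\langle\varepsilon\rangle$. The letters $z,z_1,z_2$ are new.

**Round 1: neither side of $\varepsilon$ has a cut.** A *cut* of a word $u$ is a factorization $u=u_0tu_1$ in which $t$ is a simple letter and the possibly empty words $u_0,u_1$ share no letter.

Let $a',b'$ be copies of $a,b$ in a disjoint, primed alphabet. Then $a\approx b$ implies
$$a\,z\,b'b'\approx b\,z\,a'b'. \tag{5}$$
The two sides have the same length and the same letters, of which there are at least three. A renaming of one side into the other would fix all primed letters, because of the common suffix $b'$. Comparing maximal primed suffixes would then give $a=b$. So the sides are incomparable, and (5) lies in $\mathcal E$ by Lemma 7.

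Consider a word $AzB$ in which $A$, $z$ and $B$ have pairwise disjoint alphabets. If an instance of a word $u$ covers $z$, then the letter of $u$ whose image contains $z$ gives a cut of $u$. Thus every step by $\varepsilon$ takes place inside $A$ or inside $B$, and it preserves their alphabets. A derivation of (5) from $\varepsilon$ would therefore give a derivation of $a\approx b$. So (5) is not in $\langle\varepsilon\rangle$.

**Round 2: each side of $\varepsilon$ ends in the square of a letter.** Let $Y$ be a linear word with the same letters as $a$. The consequence $azY\approx bzY$ belongs to Round 1.

If $z$ does not occur in $A$, every square in $AzY$ lies inside $A$. An instance of a side of $\varepsilon$ ends in a square, so it also lies inside $A$. Hence $azY\approx bzY$ is not in $\langle\varepsilon\rangle$.

**Round 3: each side of $\varepsilon$ ends in a multiple letter, and neither ends in the square of a letter.** The consequence $azz\approx bzz$ belongs to Round 2.

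Let $u$ be a side of $\varepsilon$, with last letter $x$. Suppose that an instance of $u$ in $Azz$ reaches into $zz$, where $z$ does not occur in $A$. Then the image of $x$ contains $z$. An earlier occurrence of $x$ must cover the first $z$, and the last occurrence must cover the second. So $u$ ends in $xx$, a contradiction. Hence all steps take place inside $A$, and $azz\approx bzz$ is not in $\langle\varepsilon\rangle$.

Rounds 2 and 3 together cover every identity of $K_2$ whose last letter is multiple, since its sides have the same last two letters.

**Round 4: $\varepsilon$ is $uz_1z_2\approx vz_1z_2$ with $u\approx v$ regular.** Take $K=K_2$. By (4), a member of $K_2\setminus\langle\varepsilon\rangle$ has the form $ayy'\approx byy'$, where $y,y'$ are letters and $a\approx b$ is a regular identity outside $\langle u\approx v\rangle$.

If $y'$ is multiple, this identity already lies in $\mathcal E$. Otherwise substitute $y$ for $y'$. The result $ayy\approx byy$ lies in $\mathcal E$, and by (4) it is not in $\langle\varepsilon\rangle$.

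**Round 5: each side of $\varepsilon$ ends in a multiple letter.** The consequence $az_1z_2\approx bz_1z_2$ belongs to Round 4. An instance of a side of $\varepsilon$ cannot end at a simple letter of the ambient word. So no step touches $z_1z_2$, and the consequence is not in $\langle\varepsilon\rangle$.

**Round 6: $\varepsilon$ is $uz\approx vz$ with $u\approx v$ regular.** Take $K=K_1$, and let $ay\approx by$ lie in $K_1\setminus\langle\varepsilon\rangle$. If $y$ does not occur in $a$, substitute a letter of $a$ for it. In either case we have an identity of Round 5, which by (4) is not in $\langle\varepsilon\rangle$.

Rounds 5 and 6 cover all nontrivial identities of $P$. The statement for $P^\partial$ follows by duality. ∎

## 6. All ordinary identities

A *loop* is a regular identity $u\approx uq$ with $q$ nonempty. Loops are ordinary, since they imply $u\approx uq^n$ for all $n$.

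**Lemma 9.** *The loops form a legible set.*

*Proof.* Apply Lemma 5(B) with $K=\mathrm{Reg}$. A regular identity $a\approx b$ implies $az\approx bz$, which holds in $P$. It suffices to show that a derivation of $az\approx bz$ from a loop $u\approx uq$ gives a derivation of $a\approx b$.

Follow the prefix before the first $z$. A step exchanges $A\varphi(u)B$ and $A\varphi(u)\varphi(q)B$. If $z$ occurs in $A\varphi(u)$, the prefix is unchanged. Otherwise $z$ does not occur in $\varphi(q)$ either, because $\operatorname{alph}(q)\subseteq\operatorname{alph}(u)$. The two prefixes then differ by a step. ∎

**Lemma 10.** *Let $T\subseteq\mathrm{Reg}$ be a theory containing $u\approx v$. Suppose that $[u]_T$ meets ${\uparrow}x^n$ for every $n$. Then $u\approx v$ follows from those identities of $T$ that are loops or hold in $P$.*

*Proof.* We may assume that some identity $a\approx b$ of $T$ fails in $P$. After exchanging sides if necessary, some letter $s$ occurs in $b^-$ but not in $a^-$. Thus $s$ occurs in $a$ only at the end.

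The class $[u]_T$ contains words of different lengths, so $T$ contains $x^n\approx x^{2n}$ for some $n$. Put $e=x^n$, where $x\neq s$. In $a\approx b$, substitute $es$ for $s$ and $e$ for every other letter.

Modulo $e\approx e^2$, the left side becomes $es$. The right side becomes $(es)^j$ with $j\ge2$, or $(es)^je$ with $j\ge1$. Hence $T$ contains
$$x^ns\approx x^ns\,q_0 \tag{6}$$
for some nonempty word $q_0$.

Choose $w=AY^nB$ in $[u]_T$. If $B$ is nonempty, substitute $Y$ for $x$ and $B$ for $s$ in (6). If $B$ is empty, use $Y^n\approx Y^{2n}$. Either way, $T$ contains $w\approx wq$ for some nonempty $q$. It therefore contains
$$u\approx uq,\qquad uq\approx vq,\qquad v\approx vq .$$
The first and third are loops, and the second holds in $P$. ∎

**Lemma 11.** *The non-regular identities form a legible set.*

*Proof.* Let $T=\langle u\approx v\rangle$, where a letter $y$ occurs in $v$ but not in $u$. Put $T_0=T\wedge\mathrm{Reg}$.

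A word $a$ with a non-singleton $T_0$-class has the form $p\varphi(u)q$ or $p\varphi(v)q$. We may take all values of $\varphi$ to be words over $\operatorname{alph}(a)$. Let $\psi$ agree with $\varphi$, except that $\psi(y)=a^n$. Then $a\approx p\psi(v)q$ lies in $T_0$.

By Lemma 10, $T_0$ is generated by the loops and the identities of $P$ that follow from $u\approx v$. So $T_0$ is uniformly definable.

Finally, $T$ is the least theory $Q\supseteq T_0$ with $Q\not\subseteq\mathrm{Reg}$. Indeed, for any such $Q$, (F2) gives
$$Q=Q\vee(T\wedge\mathrm{Reg})=(Q\vee T)\wedge(Q\vee\mathrm{Reg})=Q\vee T.\qquad∎$$

**Lemma 12.** *The regular identities in which neither side is strictly below the other form a legible set.*

*Proof.* *Incomparable sides.* By Lemma 7 and Proposition 8, we need only treat two-letter identities that fail in both $P$ and $P^\partial$. Some side then begins with a simple letter, and some side ends with one. Neither side has pattern $xy$, which is below every two-letter word.

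Up to notation, the sides are therefore $xy^n$ and one of $y^mx$, $x^my$, with $m,n\ge2$. Incomparability forces $m=n$. Lemma 7 defines the pair of theories
$$\langle xy^n\approx y^nx\rangle,\qquad\langle xy^n\approx x^ny\rangle .$$
The first preserves the number of occurrences of each letter. So only the second contains $xy^nz\approx x^nyz$. This identity holds in $P$, so Proposition 8 distinguishes the two theories.

*Identities $u\approx\pi u$ with $u$ nonlinear.* We may assume that $u$ has at least two letters. Take the first word $w$, in the Gödel numbering, that has the length and the letters of $u$ and is not a renaming of $u$. Such a word exists because $1<|\operatorname{alph}(u)|<|u|$, and it is incomparable with $u$.

By the previous case, $Q=\langle u\approx w,\ \pi u\approx w\rangle$ is uniformly definable. The class $[u]_Q$ consists of the words $\pi^iu$ and $\pi^iw$. Hence $R(u,\pi)$ is the largest $R(u,H)$ contained in $Q$.

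*Identities $u\approx\pi u$ with $u$ linear of length $n\ge2$.* The identities $h_\tau(u)\approx h_\tau(\pi u)$ are covered by the previous cases. By (2) and (3), $R(u,H)$ contains them for all transpositions $\tau$ exactly when
$$\pi\in H\quad\text{or}\quad\tau\pi\in H\text{ for all }\tau. \tag{7}$$
If (7) holds and $\pi\notin H$, then $H$ contains every product of two transpositions, so $H$ is the alternating group $A_n$.

We can define $R(u,A_n)$: for a fixed transposition $\pi$, it is the only member of the family that satisfies (7) and does not contain $R(u,\pi)$. For arbitrary $\pi$, the condition $\pi\in H$ is now expressed by (7) when $H\ne A_n$, and by the parity of $\pi$ when $H=A_n$. The least $R(u,H)$ with $\pi\in H$ is $R(u,\pi)$. ∎

**Lemma 13.** *The regular identities $u\approx v$ in which $u\le v$ and $u$ begins or ends with a multiple letter form a legible set.*

*Proof.* By duality, assume that $u$ begins with a multiple letter. If $v$ does too, the identity holds in $P^\partial$. So suppose that $v$ begins with a simple letter $t$.

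Write $v=p\varphi(u)q$. Let $\psi$ agree with $\varphi$, except that $\psi(t)=p\varphi(t)$. Modulo $u\approx v$ we have
$$v=p\varphi(u)q\approx p\varphi(v)q=\psi(v)q\approx\psi(u)q=:w .$$
Both $u$ and $w$ begin with multiple letters, so $u\approx w$ holds in $P^\partial$.

The word $v$ is obtained from $\varphi(u)q$ by prefixing $p$. The word $w$ is obtained from it by inserting one or more copies of $p$, none at the right end. Hence $\operatorname{alph}(w^-)=\operatorname{alph}(v^-)$, and $w\approx v$ holds in $P$. Apply Lemma 5(A) and Proposition 8. ∎

**Proof of Theorem 3.** Lemma 4 gives the interpretation. We have shown that the following sets are legible:

- the identities of $P$ and of $P^\partial$;
- the identities in Lemmas 11, 12 and 13;
- the regular identities $u\approx v$ for which $[u]_{\langle u\approx v\rangle}$ meets every ${\uparrow}x^n$, by Lemmas 10, 9 and 5(A).

Take an identity outside all these sets. It is regular and satisfies conditions 2 and 3 of the definition of an exceptional identity. After exchanging sides if necessary, $v=p\varphi(u)q$ is strictly above $u$, hence longer than $u$, and the first and last letters of $u$ are simple.

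Condition 3 excludes $|u|=1$. So $p$ and $q$ can be absorbed into the images of the first and last letters of $u$, and the identity is exceptional. The ordinary identities thus form an arithmetical subset of a legible set. ∎

## 7. Proofs of Theorems 1 and 2

Let $\mathcal O$ be the set of ordinary identities. Call a theory $T$ *tame* if $T=\langle T\cap\mathcal O\rangle$.

**Lemma 14.** *If $u\approx v$ lies in a theory $T$ but does not follow from $T\cap\mathcal O$, then $[u]_T$ misses ${\uparrow}x^n$ for some $n$.*

*Proof.* The identity is exceptional, hence regular. If some $w\in[u]_T$ had a different set of letters from $u$, then $u\approx w$ and $w\approx v$ would be ordinary. So $[u]_T=[u]_{T\wedge\mathrm{Reg}}$. Now apply Lemma 10 to $T\wedge\mathrm{Reg}$. ∎

**Proof of Theorem 1.** Let $T$ be the theory of $V$. In cases (b) and (e), $T$ is plainly tame.

In case (a), suppose that $u\approx v$ lies in $T$ but does not follow from $T\cap\mathcal O$. We may write $v=\varphi(u)$ as in condition 1. The words $\varphi^k(u)$ lie in $[u]_T$, have the letters of $u$, and have strictly increasing lengths.

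Take $n$ from Lemma 14. The relatively free semigroup of $T\vee Z({\uparrow}x^n)$ on $\operatorname{alph}(u)$ is a finitely generated nilsemigroup in $V$. In it, $u$ is nonzero and equals arbitrarily long products. Since finite nilsemigroups are nilpotent, this semigroup is infinite, contrary to (a). So $T$ is tame.

In case (d), $V$ is a join of locally finite varieties. By case (a), $T$ is an intersection of tame theories.

Now assume that $T$ is analytical. By Theorem 3, the following is a first-order condition on $Q\in\mathcal L$:

> $Q$ is the least theory containing $Q\cap\mathcal O$, and every identity of $T$ follows from $Q\cap\mathcal O$.

It says that $Q$ is tame and contains $T$. In cases (a), (b), (d) and (e), $T$ is the meet of all such $Q$, so $T$ is definable.

In case (c), we claim that $T$ is the largest theory $Q$ with $Q\cap\mathcal O\subseteq T$. Let $a\approx b$ lie in such a $Q$, and let $z$ be a new letter. The identities $az\approx bz$ and $za\approx zb$ are either non-regular or hold in $P$ and $P^\partial$ respectively. So they are ordinary and lie in $T$. A weakly reductive semigroup satisfying both satisfies $a\approx b$. This proves the claim, and again $T$ is definable.

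A formula that defines $T$ with our parameter defines $T^\partial$ with the dual parameter. By Lemma 4, we can quantify over these two parameters. This defines $\{T,T^\partial\}$ without parameters.

Conversely, theories are sets of Gödel numbers, so every lattice formula translates into second-order arithmetic. If $\{T,T^\partial\}$ is definable in the lattice, it is therefore definable in second-order arithmetic. If $T\ne T^\partial$, a single identity distinguishes them. Hence $T$ is analytical. ∎

**Proof of Theorem 2.** Regard $\Phi$ as an automorphism of $\mathcal L$.

(i) By Lemma 4, after composing with duality if necessary, $\Phi$ fixes the parameter. It fixes the copy of $\mathbb N$ pointwise. By Theorem 3 it fixes $\langle\varepsilon\rangle$ for every $\varepsilon\in\mathcal O$. Thus
$$\Phi(T)\cap\mathcal O=T\cap\mathcal O\qquad\text{for every }T. \tag{8}$$
So $\Phi$ fixes all tame theories and their intersections. By (8) and the description in the preceding proof, it also fixes the theories of type (c).

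The remaining assertions follow because $\operatorname{var}P$ and $V\vee\operatorname{var}P$ are of type (b), while a finite or weakly reductive semigroup generates a variety of type (d) or (c).

(ii) The parameter is the theory of a nil-variety, so (8) holds. Let $u\approx v$ lie in $T$. If it follows from $T\cap\mathcal O$, it lies in $\Phi(T)$.

Otherwise take $n$ from Lemma 14 and put $Z=Z({\uparrow}x^n)$. Both $Z$ and $T\vee Z$ are fixed, so $T\vee Z=\Phi(T)\vee Z$. The class of $u$ in this theory misses ${\uparrow}x^n$, and so it equals both $[u]_T$ and $[u]_{\Phi(T)}$.

Hence $T\subseteq\Phi(T)$ for every $T$. The same argument for $\Phi^{-1}$ gives equality. ∎

## 8. What remains open

The full conjecture is not proved here. By Theorem 1, a counterexample would have to be periodic, contain an infinite finitely generated nilsemigroup, and contain neither $P$ nor $P^\partial$. It could not be generated by weakly reductive semigroups or by finite semigroups, and each of its bases would include an exceptional identity.

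The cancellation arguments of Section 5 do not apply to exceptional identities. Such an identity can absorb a context at either end of a word and then move or copy it. I do not know whether this gives rise to further automorphisms of SEM.

Our results concern varieties generated by monoids as elements of SEM. The corresponding questions inside the lattice of monoid varieties, posed in [4], are not settled here.

## References

1. E. A. Golubov and M. V. Sapir, Residually small varieties of semigroups, *Izv. Vyssh. Uchebn. Zaved. Mat.* (1982), no. 11, 21–29.
2. M. Grech, Automorphisms of the lattice of equational theories of commutative semigroups, *Trans. Amer. Math. Soc.* 361 (2009), 3435–3462.
3. S. V. Gusev, Modular elements in the lattice of monoid varieties, arXiv:2511.06358.
4. S. V. Gusev, E. W. H. Lee and B. M. Vernikov, The lattice of varieties of monoids, *Japan. J. Math.* 17 (2022), 117–183.
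5. J. Ježek, The lattice of equational theories. Part III: Definability and automorphisms, *Czechoslovak Math. J.* 32 (1982), 129–164.
6. J. Ježek and R. McKenzie, Definability in the lattice of equational theories of semigroups, *Semigroup Forum* 46 (1993), 199–245.
7. A. Kisielewicz, Definability in the lattice of equational theories of commutative semigroups, *Trans. Amer. Math. Soc.* 356 (2004), 3483–3504.
8. B. M. Vernikov, Proofs of definability of some varieties and sets of varieties of semigroups, arXiv:1009.1239.
9. M. V. Volkov, Modular elements of the lattice of semigroup varieties, *Contrib. General Algebra* 16 (2005), 275–288.
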